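# A short proof of the classification of irreducible affine holonomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of the Merkulov–Schwachhöfer classification of irreducible holonomies of torsion-free connections. It rests on two computations with the Bianchi identity: an evaluation on highest and lowest weight vectors, and a contraction that produces a Casimir operator. The metric case and the passage to real groups are included. Two families are missing from the published tables, and we show that all their members occur.

## 1. Results

As in [MS], holonomy means restricted holonomy. Groups are connected and are taken up to conjugacy. A holomorphic connection is regarded as a real one.

For a Lie algebra $\mathfrak k\subset\mathfrak{gl}(V)$, let $K(\mathfrak k)$ be the space of maps $R:\Lambda^2V\to\mathfrak k$ with
$$R(x,y)z+R(y,z)x+R(z,x)y=0 .$$
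Let $K^1(\mathfrak k)$ be the space of linear maps $z\mapsto S_z\in K(\mathfrak k)$ with
$$S_z(x,y)+S_x(y,z)+S_y(z,x)=0 .$$
These are the first and second Bianchi identities.

The last column of the following table lists the real forms for which $V$ is the complexification of a real representation. This column is standard [T].

| Class | $\mathfrak s$ | $V$ | Real forms |
|---|---|---|---|
| I | $\mathfrak{sl}_n$ | $\mathbb C^n$, $n\ge2$ | $SL(n,\mathbb R)$ |
| I | $\mathfrak{sl}_n$ | $S^2\mathbb C^n$, $n\ge3$; $\Lambda^2\mathbb C^n$, $n\ge5$ | $SL(n,\mathbb R)$, $SL(\frac n2,\mathbb H)$ |
| I | $\mathfrak{so}_n$ | $\mathbb C^n$, $n\ge3$ | $SO(p,q)$ |
| I | $\mathfrak{sl}_k\oplus\mathfrak{sl}_n$ | $\mathbb C^k\otimes\mathbb C^n$, $k\ge2$, $n\ge3$ | $SL(k,\mathbb R)SL(n,\mathbb R)$, $SL(\frac k2,\mathbb H)SL(\frac n2,\mathbb H)$, $SL(n,\mathbb C)$ if $k=n$ |
| I | $\mathfrak{spin}_{10}$ | $\mathbb C^{16}$ | $Spin(5,5)$, $Spin(1,9)$ |
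| I | $\mathfrak e_6$ | $\mathbb C^{27}$ | $E_{6(6)}$, $E_{6(-26)}$ |
| II | $\mathfrak{sp}_{2n}$ | $\mathbb C^{2n}$, $n\ge2$ | $Sp(2n,\mathbb R)$ |
| II | $\mathfrak{sl}_2$ | $S^3\mathbb C^2$ | $SL(2,\mathbb R)$ |
| II | $\mathfrak{sl}_2\oplus\mathfrak{so}_n$ | $\mathbb C^2\otimes\mathbb C^n$, $n\ge3$ | $SL(2,\mathbb R)SO(p,q)$, $Sp(1)SO^*(n)$ |
| II | $\mathfrak{sp}_6$ | $\Lambda^3_0\mathbb C^6$ | $Sp(6,\mathbb R)$ |
| II | $\mathfrak{sl}_6$ | $\Lambda^3\mathbb C^6$ | $SL(6,\mathbb R)$, $SU(1,5)$, $SU(3,3)$ |
| II | $\mathfrak{spin}_{12}$ | $\mathbb C^{32}$ | $Spin(6,6)$, $Spin(2,10)$, $Spin^*(12)$ |
| II | $\mathfrak e_7$ | $\mathbb C^{56}$ | $E_{7(7)}$, $E_{7(-25)}$ |
| III | $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$ | $\mathbb C^2\otimes\mathbb C^{2n}$, $n\ge2$ | $SL(2,\mathbb R)Sp(2n,\mathbb R)$, $Sp(1)Sp(p,q)$ |
| III | $\mathfrak g_2$ | $\mathbb C^7$ | $G_2$, $G_{2(2)}$ |
| III | $\mathfrak{spin}_7$ | $\mathbb C^8$ | $Spin(7)$, $Spin(4,3)$ |

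Class II is symplectic and class III is orthogonal.

**Theorem 1.** *Let $\mathfrak s\subset\mathfrak{sl}(V)$ be complex, semisimple and irreducible, and put $\mathfrak g=\mathfrak s\oplus\mathbb C\,\mathrm{Id}$. If $K^1(\mathfrak g)\ne0$, then $\mathfrak s$ is in the table. In class III, and in class II with $\dim V>4$, we have $K(\mathfrak g)=K(\mathfrak s)$.*

Below, $T$ is a connected group of complex scalars.

**Theorem 2.** *Let $G$ be the holonomy group of a torsion-free connection that is not locally symmetric. If $G$ is irreducible, it is one of the following.*

- (a) *$T\cdot G_s$, where $G_s$ is a real form in the table and $T\subset\mathbb R^+$.*
- (b) *$T\cdot G_s$, where $G_s$ is the complex group of an entry of the table, or $T$ acting on $\mathbb C$.*
- (c) *$U(p,q)$, $SU(p,q)$ or $Sp(p,q)$ in its standard representation.*
- (d) *$T\cdot SL(n,\mathbb R)$ on $\mathbb C^n$ with $n\ge2$ and $T\not\subset\mathbb R$, or $T\cdot SL(n,\mathbb H)$ on $\mathbb H^n$ with $n\ge1$.*

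*In (a) and (b), $T$ is trivial in class III, and in class II when $\dim V>4$. In (b), for class II with $\dim V=4$, $T$ is trivial or $\mathbb C^*$.*

**Theorem 3.** *If $T\not\subset\mathbb R$, then $T\cdot SL(n,\mathbb R)$ for $n\ge3$ and $T\cdot SL(n,\mathbb H)$ for $n\ge2$ are holonomy groups of torsion-free connections that are not locally symmetric.*

### Relation to the published statement

The Main Theorem of [MS] says that $G$ lies in Tables 1–3 of that paper. As printed, it has omissions. The addendum [MS′] adds the holonomy group $Spin^*(12)$. Bryant [B4] showed that $\mathbb C^*\cdot SL(n,\mathbb R)$ occurs. Hitchin [H] noted the omission of $U(1)\cdot SL(n,\mathbb H)$; see also [Bo].

Every group in Theorem 2 is in those tables, except $Spin^*(12)$ and the groups of Theorem 3. So Theorem 2 is the Main Theorem with only the additions that are forced. Existence for the previously tabulated groups is not part of that theorem and is not reproved here.

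### Previous proofs, and what is new

The classification builds on work of Berger [Be], Bryant [B2] and Chi–Merkulov–Schwachhöfer [CMS]; see [B3] for the history. The proof in [MS] combines a long analysis of weights with Bott–Borel–Weil computations. It also quotes the Cartan–Kobayashi–Nagano classification of prolongations and earlier work on the metric and real cases.

The simplest general proof I know is Schwachhöfer's [S]. It avoids sheaf cohomology, but examines case by case the possible "spanning triples" formed by two weights and a root. The conceptual proofs of Simons [Si] and Olmos [O] concern the Riemannian case.

There are two main simplifications here.

1. Proposition 4 reduces all spanning triples to one: the highest weight, the lowest weight and the highest root. The resulting enumeration takes half a page.
2. One Casimir identity (Lemma 5) controls prolongations, orthogonal representations and the curvature of tensor products.

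We use no cohomology and no classification of symmetric spaces, prolongations or metric holonomies. Besides textbook Lie theory and the real forms in the table, we quote two facts:

- The holonomy algebra is spanned by the parallel transports of the curvature operators [AS].
- Wedging with the $G_2$ three-form, or with the $Spin_7$ four-form, is injective on two-forms [B1].

Several ideas are borrowed, but all are proved below. The inclusion $R(x,y)V\subset\mathfrak gx+\mathfrak gy$, fact (F2) and the tensors $R_Q$ are used in [MS, S]. The type decomposition in §7 follows [B2, MS]. The operator $\Omega$ is the conformal weight operator of Weitzenböck theory [SW]. Section 8 adapts Joyce's twisting construction [J]. I know no earlier proof of Theorem 3 when $T$ is a spiral.

## 2. Notation and standard facts

For $\mathfrak k\subset\mathfrak{gl}(V)$, let $\mathfrak k^{(1)}$ consist of the linear maps $\phi:V\to\mathfrak k$ with $\phi(x)y$ symmetric. Let $\mathfrak k^{(2)}$ consist of the bilinear maps $P:V\times V\to\mathfrak k$ with $P(x,y)z$ totally symmetric.

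Until §7, unless stated otherwise, $V$ is complex of dimension at least 2, $\mathfrak s\subset\mathfrak{sl}(V)$ is semisimple and irreducible, $\mathfrak g=\mathfrak s\oplus\mathbb C$ and $K=K(\mathfrak g)$. We use the form $(X,Y)=\operatorname{tr}XY$ and the induced form on weights of $\mathfrak s$.

Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$, with root vectors $e_\alpha\in\mathfrak n^+$ and $f_\alpha\in\mathfrak n^-$ for $\alpha>0$. Let $v$ be a highest weight vector, of weight $\lambda$, and let $w$ be a lowest weight vector. The longest Weyl group element $w_0$ exchanges $\mathbb Cv$ with $\mathbb Cw$, and $\mathfrak n^+$ with $\mathfrak n^-$.

**(F1)** The vector $v\otimes w$ generates $V\otimes V$: applying $\mathfrak n^-$ gives $V\otimes w$, and then applying $\mathfrak n^+$ gives everything. So an $\mathfrak s$-module of bilinear maps that all vanish at $(v,w)$ is zero.

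**(F2)** If $\dim V\ge3$ and $\mathfrak sK=0$, then $K^1(\mathfrak g)=0$. Indeed, the submodule $K^1(\mathfrak g)\subset V^*\otimes K$ then has the form $V^*\otimes K'$. Each $R\in K'$ satisfies $\xi\wedge R=0$ for all $\xi\in V^*$, so $R=0$.

**(F3)** Let $\theta$ be the highest root of a simple ideal, with $\mathfrak{sl}_2$-triple $e,H,f$. *Degree* means eigenvalue of $H$. We have
$$\mathfrak g=\mathbb Cf\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathbb Ce,\qquad V=V_{-m}\oplus\dots\oplus V_m,\qquad m=\lambda(H).$$
The $\mathfrak g_0$-module $V_m$ is irreducible, and $V_i\subset eV$ for $i>0$.

If $m=1$, put $U=V_1=eV$. For simple $\mathfrak s$, the condition $m=1$ says that $\lambda$ is a fundamental weight whose coroot has coefficient 1 in $H$. These representations are as follows.

| $\mathfrak s$ | $V$ | $U$ |
|---|---|---|
| $\mathfrak{sl}_n$ | $\Lambda^k\mathbb C^n$ | $\Lambda^{k-1}\mathbb C^{n-2}$ |
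| $\mathfrak{sp}_{2n}$ | $\Lambda^k_0\mathbb C^{2n}$ | $\Lambda^{k-1}_0\mathbb C^{2n-2}$ |
| $\mathfrak{so}_n$, $n\ge7$ | (half-)spin | (half-)spin of $\mathfrak{so}_{n-4}$ |
| $\mathfrak{so}_n$ $(n\ge7)$, $\mathfrak g_2,\mathfrak f_4,\mathfrak e_6,\mathfrak e_7$ | dimension $n,7,26,27,56$ | dimension $2,2,6,6,12$ |

**(F4)** If $\mathfrak g$ contains an operator of rank one, then $\mathfrak s=\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. Indeed, such operators form a closed invariant subset of $\mathbb P(\mathfrak g)$. By Borel's fixed point theorem, some highest root vector $e$ has rank one. Then $m=1$ and $\dim U=1$, so $\mathfrak s$ is simple and (F3) applies.

## 3. The highest and lowest weight vectors

**Proposition 4.** *Let $\mathfrak s$ be simple and $\mathfrak sK\neq0$. Then $v\in\mathfrak g\mathfrak gw$, or $R(v,w)=e$ for some $R\in K$. In both cases*
$$eV\subset\mathfrak gv+\mathfrak gw. \tag{$*$}$$

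*Proof.* If $R(v,w)=e$, then $(*)$ follows from the Bianchi identity.

If $v\in\mathfrak{gg}w$, applying $w_0$ gives $w\in\mathfrak{gg}v$. The space $\mathfrak{gg}v$ is stable under $\mathfrak b=\mathfrak t\oplus\mathfrak n^+$, so it equals $V$. Since $[e,\mathfrak g]\subset\mathfrak b$, we get
$$eXYv=[e,X]Yv+X[e,Y]v\in\mathfrak gv\qquad(X,Y\in\mathfrak g),$$
and $(*)$ holds again.

Now assume $v\notin\mathfrak{gg}w$. The space $\mathfrak m=\{R(v,w):R\in K\}$ is stable under $\mathfrak t$ and $w_0$. We must show that $e\in\mathfrak m$.

For a weight vector $R\in K$ and a root $\alpha>0$, put $X=R(v,w)$ and $X'=(f_\alpha R)(v,w)$. Both lie in $\mathfrak m$. Since $f_\alpha w=0$,
$$R(f_\alpha v,w)=[f_\alpha,X]-X'. \tag{1}$$
The Bianchi identity for $v,w,f_\alpha v$ therefore gives
$$2Xf_\alpha v-f_\alpha Xv+X'v=R(v,f_\alpha v)w\in\mathfrak gw. \tag{2}$$

*Suppose $\mathfrak m\subset\mathfrak t$.* The weights of $X$ and $X'$ differ by $\alpha$, so one of them vanishes.

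We claim that no nonzero $X\in\mathfrak m$ kills $v$. Such an $X$ would not be scalar, so we could choose $\alpha$ with $\alpha(X)\ne0$. Then $X'=0$. Equation (1) gives $f_\alpha v\ne0$, and (2) gives $f_\alpha v\in\mathfrak gw$. Applying $e_\alpha$ contradicts $v\notin\mathfrak{gg}w$.

It follows that $X'=0$ always. Otherwise $X=0$, and (2) gives $X'v\in\mathbb Cv\cap\mathfrak gw=0$, contrary to the claim. Thus evaluation at $(v,w)$ kills $\mathfrak n^-K$. By $w_0$ it kills $\mathfrak n^+K$ too, so it kills the submodule $\mathfrak sK=\mathfrak n^-K+\mathfrak n^+K$. By (F1), $\mathfrak sK=0$, a contradiction.

*Hence $\mathfrak m$ contains a root vector.* Using $w_0$, choose $X=f_\beta\in\mathfrak m$ with $\beta>0$ of maximal height. Suppose $\beta\ne\theta$, and choose a simple root $\alpha$ for which $\gamma=\alpha+\beta$ is a root. Maximality gives $X'=0$. By (1), $f_\alpha v\ne0$, so $(\lambda,\alpha)>0$.

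Put $N=(e_\gamma,[f_\beta,f_\alpha])\ne0$. Then
$$e_\gamma f_\beta f_\alpha v=[[e_\gamma,f_\beta],f_\alpha]v=N(\lambda,\alpha)v,\qquad e_\gamma f_\alpha f_\beta v=-N(\lambda,\beta)v .$$
Applying $e_\gamma$ to (2) gives $N(\lambda,2\alpha+\beta)v\in\mathfrak{gg}w$. The coefficient is nonzero, a contradiction. So $f\in\mathfrak m$, and $e\in\mathfrak m$ by $w_0$. ∎

## 4. A Casimir identity

Put $\operatorname{Ric}(x,y)=\operatorname{tr}(z\mapsto R(x,z)y)$. Let $r$ be the least rank on $V$ of the highest root vector of a simple ideal of $\mathfrak s$. Part (a) below is a classical result of Cartan.

**Lemma 5.**

- (a) *If $\mathfrak g^{(2)}\ne0$, then $\mathfrak s=\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.*
- (b) *If $r\ge3$, then $R\mapsto\operatorname{Ric}$ is injective on $K$.*
- (c) *If $r\ge3$ and $\mathfrak s\subset\mathfrak{so}(V)$, then $\mathfrak s$ acts trivially on $K(\mathfrak s)$.*

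*Proof.* Let $X_a$ be an orthonormal basis of $\mathfrak g$. For a module $M$, consider $\Omega=\sum X_a\otimes\operatorname{ad}X_a$ on $M\otimes\mathfrak g$. In terms of Casimir operators,
$$2\Omega=C_{M\otimes\mathfrak g}-C_M-C_{\mathfrak g}.$$
The Casimir eigenvalue increases with the highest weight. So the largest eigenvalue of $\Omega$ is the largest $(\nu,\theta)$, where $\nu$ is a weight of $M$ and $\theta$ is the highest root of a simple ideal. For $M=V^*$ this number is
$$\kappa=\max_\theta\frac{2m}{\operatorname{tr}H^2}.$$
For $M=\Lambda^2V^*$ it is at most $2\kappa$.

If $m=1$, the quotient $2m/\operatorname{tr}H^2$ equals $1/\operatorname{rank}e$. In general it is at most $1/m$, and for $m=2$ equality forces $\operatorname{rank}e=2$. Hence
$$r\ge2\ \Rightarrow\ \kappa<1,\qquad\qquad r\ge3\ \Rightarrow\ \kappa<\tfrac12 .$$

For a linear map $\phi:V\to\mathfrak g$, define $\phi^t(x)y=\phi(y)x$ and $c_\phi(x)=\operatorname{tr}\phi^t(x)$. Note that $(\Omega\phi)(x)=\sum[\phi(X_ax),X_a]$. For $X\in\mathfrak g$, take the trace in $y$ of
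$$X\phi(y)x=\phi(y)Xx+\sum_a([X,\phi(y)],X_a)\,X_ax .$$
The result is
$$(X,\phi^t(x))=c_\phi(Xx)+(X,(\Omega\phi)(x)). \tag{3}$$

We draw one consequence. Let $\mathfrak a$ be a simple ideal, and suppose $(X,\phi^t(x))=\mu\,(X,\phi(x))$ for all $X\in\mathfrak a$ and all $x$, where $\mu>\kappa$. Then
$$(X,\phi(x))=k\,c_\phi(Xx)\qquad(X\in\mathfrak a), \tag{4}$$
with $k\ne0$ depending only on $\mu$ and $\mathfrak a$. To see this, define $\psi_\xi:V\to\mathfrak a$ by $(X,\psi_\xi(x))=\xi(Xx)$. Equation (3) says that $\mu-\Omega$ maps the $\mathfrak a$-component of $\phi$ to $\psi_{c_\phi}$. The operator $\mu-\Omega$ is invertible. By the Casimir formula it is a scalar on the submodule $\{\psi_\xi\}\cong V^*$. This proves (4).

(a) By (F4) we may assume $r\ge2$. For $P\in\mathfrak g^{(2)}$ put $b(x,y)=\operatorname{tr}P(x,y)$. Applying (4) to $P(x,\cdot)$ with $\mu=1$ gives
$$(X,P(x,y))=k\,b(x,Xy).$$
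So every $X\in\mathfrak s$ is self-adjoint for the symmetric form $b$. Commutators are then both self-adjoint and skew-adjoint, whence $b(V,\mathfrak sV)=0$. Thus $b=0$, and so $P=0$.

(b) With $\phi_x=R(x,\cdot)$, the Bianchi identity reads $R(x,y)=\phi_x^t(y)-\phi_y^t(x)$. If $\operatorname{Ric}=0$, then (3) turns this into $R=\Omega R$ in $\Lambda^2V^*\otimes\mathfrak g$. Since $2\kappa<1$, we get $R=0$.

(c) Let $R\in K(\mathfrak s)$. By the usual symmetries of a metric curvature tensor, $\operatorname{Ric}$ is symmetric and
$$\langle R(x,z)y,u\rangle-\langle R(x,u)y,z\rangle=\langle R(x,y)z,u\rangle .$$
So the skew-adjoint part of $\phi_x^t(y)$ is $\frac12\phi_x(y)$. Now (4), with $\mu=\frac12$, gives
$$(X,R(x,y))=k\operatorname{Ric}(x,Xy).$$
The left side is skew in $x,y$. Hence $\operatorname{Ric}$ is invariant, and therefore so is $R$. ∎

## 5. Tensor products

Let $\dim B\ge3$, and let $\mathfrak k\subset\mathfrak{gl}(B)$ be a subalgebra containing the scalars. Define
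$$D_\pm(\mathfrak k)=\{\Gamma\in\operatorname{Hom}(B,B^*):\ p\otimes\Gamma q\pm q\otimes\Gamma p\in\mathfrak k\ \text{ for all }p,q\in B\}.$$

**Lemma 6.** *Suppose $\mathfrak k\ne\mathfrak{gl}(B)$ is irreducible. If $D_+\ne0$, then $\mathfrak k=\mathbb C\oplus\mathfrak{sp}(B)$. If $D_-\ne0$, then $\mathfrak k=\mathbb C\oplus\mathfrak{so}(B)$. In each case the nonzero space is spanned by the invariant form.*

*Proof.* Suppose $0\ne\Gamma\in D_\pm$ is singular. Then $\ker\Gamma\otimes\operatorname{im}\Gamma\subset\mathfrak k$, so $\mathfrak k=\mathbb C\oplus\mathfrak{sp}(B,\omega)$ by (F4). If $Y\in\mathfrak k$ has rank one, the sum of $Y$ and its adjoint is a scalar of rank at most two, hence zero. So $Y$ is a multiple of some $q\otimes\omega(q,\cdot)$. This forces $\dim\ker\Gamma=\dim\operatorname{im}\Gamma=1$, contrary to $\dim B\ge3$.

Thus every nonzero element of $D_\pm$ is invertible, and $\dim D_\pm\le1$. A generator is invariant under $[\mathfrak k,\mathfrak k]$, so it is a nondegenerate symmetric or skew form. The operators $p\otimes\Gamma q\pm q\otimes\Gamma p$ span either its skew-adjoint or its self-adjoint operators. The latter is impossible, because the only self-adjoint elements of $\mathfrak k$ are scalars. ∎

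In the next lemma $\mathfrak k$ may be reducible. We identify $\mathfrak{sl}_2$ with $S^2\mathbb C^2$.

**Lemma 7.** *Let $\mathfrak{sl}_2\oplus\mathfrak k$ act on $\mathbb C^2\otimes B$, and suppose $D_-(\mathfrak k)=0$. Then every $R\in K(\mathfrak{sl}_2\oplus\mathfrak k)$ is $\mathfrak{sl}_2$-invariant, and so has the form*
$$R(a\otimes p,b\otimes q)=\sigma(p,q)\,ab+\det(a,b)\,P(p,q) \tag{5}$$
*with $\sigma\in\Lambda^2B^*$ and $P\in S^2B^*\otimes\mathfrak k$. If $\sigma=0$, then $P\in\mathfrak k^{(2)}$. If $S\in K^1(\mathfrak{sl}_2\oplus\mathfrak k)$, then every $S_z$ has $\sigma=0$.*

*Proof.* Grade the space as $V_1\oplus V_{-1}$ by $H\in\mathfrak{sl}_2$. Curvature tensors have even degrees, so for invariance it suffices to show that any $R$ of degree 2 vanishes.

Such an $R$ has $R(V_1,V_1)=0$, and $R(x,y)=\gamma(x,y)e$ for $x\in V_1$, $y\in V_{-1}$, with $\gamma$ bilinear. For $y,z\in V_{-1}$ the Bianchi identity gives
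$$R(y,z)x=\gamma(x,z)\,ey-\gamma(x,y)\,ez .$$
Since $R(y,z)|_{V_1}\in\mathfrak k$, the form $\gamma$ defines an element of $D_-(\mathfrak k)$. So $\gamma=0$. Then $R(y,z)$ vanishes on $V_1$, so it is scalar on $V_{-1}$. The Bianchi identity for three independent vectors of $V_{-1}$ gives $R=0$.

Formula (5) now follows from
$$\Lambda^2(\mathbb C^2\otimes B)=(S^2\mathbb C^2\otimes\Lambda^2B)\oplus(\Lambda^2\mathbb C^2\otimes S^2B).$$
If $\sigma=0$, the Bianchi identity for $a\otimes p$, $b\otimes q$, $b\otimes u$ gives $P(p,q)u=P(p,u)q$.

Finally, if $a,b,c$ are pairwise independent, then $ab,bc,ca$ are independent. The $\mathfrak{sl}_2$-component of the second Bianchi identity therefore gives $\sigma_{c\otimes u}=0$. ∎

**Proposition 8.** *If $\mathfrak s$ is not simple and $K^1(\mathfrak g)\neq0$, then $\mathfrak s$ is in the table.*

*Proof.* Write $\mathfrak s=\mathfrak s_A\oplus\mathfrak s_B$ and $V=A\otimes B$, with $2\le\dim A\le\dim B$. Put $\mathfrak k=\mathfrak s_B\oplus\mathbb C$. If $\dim B=2$, then $\mathfrak s=\mathfrak{so}_4$.

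If $\dim A=2<\dim B$, Lemma 7 shows that $D_-(\mathfrak k)\ne0$ or $\mathfrak k^{(2)}\ne0$. By Lemmas 6 and 5(a), $\mathfrak s_B$ is $\mathfrak{sl}(B)$, $\mathfrak{so}(B)$ or $\mathfrak{sp}(B)$.

Now let $\dim A\ge3$, and put $\tilde{\mathfrak g}=\mathfrak{gl}(A)+\mathfrak{gl}(B)$. Regard $V$ as a space of matrices, spanned by products $pa$ of columns $p\in B$ and rows $a\in A$. Regard $V^*$ as the matrices of transposed shape. For $\xi\in V^*$, the formula $\phi_\xi(x)z=x\xi z+z\xi x$ defines an element of $\tilde{\mathfrak g}^{(1)}$. So every linear $Q:V\to V^*$ gives a curvature tensor
$$R_Q(x,y)=\phi_{Q(y)}(x)-\phi_{Q(x)}(y).$$
If $R_Q=0$, then $(x,y)\mapsto\phi_{Q(x)}(y)$ lies in $\tilde{\mathfrak g}^{(2)}$, so $Q=0$ by Lemma 5(a). Lemma 5(b) gives $\dim K(\tilde{\mathfrak g})\le(\dim V)^2$. Hence every element of $K$ is some $R_Q$.

Put $\Gamma_{ab}q=aQ(qb)\in B^*$. The left multiplication term of $R_Q(pa,qb)$ is
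$$p\otimes\Gamma_{ab}q-q\otimes\Gamma_{ba}p, \tag{6}$$
and it lies in $\mathfrak k$ when $R_Q\in K$. Its symmetric and skew parts in $p,q$ show that $\Gamma_{ab}\mp\Gamma_{ba}\in D_\pm(\mathfrak k)$.

Suppose $\mathfrak s_B\ne\mathfrak{sl}(B)$. Since $K\neq0$, Lemma 6 shows that $\mathfrak s_B$ is $\mathfrak{so}(B)\cong\Lambda^2B$ or $\mathfrak{sp}(B)\cong S^2B$. It also shows that (6) equals $\eta(a,b)\,p\circ q$, where $\circ$ is the exterior or symmetric product and the bilinear form $\eta$ determines $Q$.

If $p,q,u$ are independent, so are $p\circ q$, $q\circ u$, $u\circ p$. For $S\in K^1(\mathfrak g)$, the $\mathfrak s_B$-component of the second Bianchi identity at $pa,qb,uc$ therefore gives $S_{uc}=0$. So $K^1(\mathfrak g)=0$, a contradiction.

Thus $\mathfrak s_B=\mathfrak{sl}(B)$. The same argument gives $\mathfrak s_A=\mathfrak{sl}(A)$. ∎

## 6. Proof of Theorem 1

The next lemma proves the second assertion of Theorem 1.

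**Lemma 9.**

- (a) *Over $\mathbb R$ or $\mathbb C$, let $\mathfrak k$ be the sum of $\mathfrak{sp}(V)$ and the scalars. Elements of $\mathfrak k^{(1)}$ have traceless values if $\dim V\ge4$. Elements of $K(\mathfrak k)$ have traceless values if $\dim V\ge6$.*
- (b) *In class III, elements of $K$ have traceless values.*

*Proof.* Let $\varphi$ be an alternating form killed by the traceless part of the algebra. The alternation of $(R(x,y)\varphi)(z_1,\dots,z_k)$ vanishes by the Bianchi identity. Hence $\operatorname{tr}R\wedge\varphi=0$. Likewise $\operatorname{tr}\phi\wedge\varphi=0$ for $\phi$ in the first prolongation.

Wedging with a symplectic form is injective on one-forms in dimension at least 4, and on two-forms in dimension at least 6. This proves (a). The fact quoted from [B1] proves (b) for $\mathfrak g_2$ and $\mathfrak{spin}_7$.

For $\mathfrak{sl}_2\oplus\mathfrak{sp}(B)$, Lemmas 6 and 7 put $R$ in the form (5). If $\sigma=0$, then $\operatorname{tr}P=0$ by (a). So $\operatorname{tr}P\in S^2B^*$ is an equivariant linear function of $\sigma$. This function is zero, because $S^2B^*$ is irreducible and has larger dimension than $\Lambda^2B^*$. ∎

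By Proposition 8 it remains to treat simple $\mathfrak s$, and we may assume $\dim V\ge3$. By (F2) and Proposition 4, $(*)$ holds. Note that
$$\mathfrak gv\subset V_m+V_{m-1}+\mathbb Cfv,\qquad \mathfrak gw\subset V_{-m}+V_{1-m}+\mathbb Cew .$$

### The representations satisfying $(*)$

**Case $m\ge3$.** Suppose $\mathfrak s$ has rank at least two. There are roots $\alpha$ and $\theta-\alpha$ of degree 1, and we may assume $2(\lambda,\alpha)\ge(\lambda,\theta)$. Then $\langle\lambda,\alpha^\vee\rangle\ge m/2>1$. So $\lambda-2\alpha$ is a weight of degree $m-2>0$, different from $\lambda-\theta$. This contradicts $(*)$.

Hence $\mathfrak s=\mathfrak{sl}_2$. If $m\ge4$, the vector $f^2v$ violates $(*)$. So $V=S^3\mathbb C^2$.

**Case $m=2$.** Here $(*)$ gives $V_1\subset\mathfrak gv$ and $eV_{-2}\subset\mathbb Cfv+\mathbb Cew$. In particular $\dim V_2\le2$.

Suppose $\dim V_2=2$. Its weights are $\lambda$ and $s_\gamma\lambda=\lambda-\gamma$, where $s_\gamma$ is the reflection in a simple root $\gamma$ of degree 0. Take a simple root $\alpha$ of degree 1, and put $\alpha'=-s_\gamma s_\theta\alpha$. The map $-s_\gamma s_\theta$ fixes $\gamma$ and $\theta$. So $\alpha'$ has degree 1, and neither $\alpha-\gamma$ nor $\alpha'-\gamma$ is a root. Moreover
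$$(\lambda,\alpha+\alpha')=(\theta,\theta)+(\alpha,\gamma)>0 .$$
Thus $\lambda-\beta$ is a weight for some $\beta\in\{\alpha,\alpha'\}$. Then $s_\gamma(\lambda-\beta)=\lambda-s_\gamma(\beta-\gamma)$ is a weight of $V_1$ but not of $\mathfrak gv$, a contradiction.

So $\dim V_2=1$, and $\lambda$ is orthogonal to every simple root of degree 0. Outside type $A_n$ with $n\ge2$, only one simple root has nonzero degree, so $\lambda=\theta$. In type $A_n$, $\lambda$ is $2\omega_1$, $2\omega_n$ or $\omega_1+\omega_n=\theta$. We obtain the symmetric squares and the adjoint representations.

**Case $m=1$.** Here $U\subset\mathfrak gv+\mathbb Cew$. Call a weight *distant* if its difference from $\lambda$ is neither a root nor zero. Then $U$ has at most one distant weight. We apply this to the three series in (F3).

- For $\Lambda^k\mathbb C^n$ we may assume $k\le n/2$. Exchanging two indices gives $\binom{k-1}2\binom{n-k-1}2$ distant weights of $U$. So $k\le2$ or $(k,n)=(3,6)$.
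- For $\Lambda_0^k\mathbb C^{2n}$, the weights $\pm\varepsilon_{i_1}\pm\dots\pm\varepsilon_{i_{k-1}}$ of $U$ with at least two minus signs are distant. So $k\le2$ or $k=n=3$.
- For spin representations, the weights of $U$ differing from $\lambda$ in at least three signs are distant. So $n\le12$.

The surviving representations that are not in the table are:

1. the adjoint representations of rank at least two;
2. $\Lambda_0^2\mathbb C^{2n}$ with $n\ge3$, $\mathfrak f_4$ on $\mathbb C^{26}$, and $\mathfrak{spin}_9$;
3. $\mathfrak{spin}_{11}$.

### Excluding the survivors

When $m=1$, the even part of $\mathfrak g$ acts on $V_1\oplus V_{-1}=\mathbb C^2\otimes U$ as $\mathfrak{sl}_2\oplus\mathfrak k$, where $\mathfrak k=\mathfrak g_0|_U$. Any $R\in K$ of even degree restricts to an element of $K(\mathfrak{sl}_2\oplus\mathfrak k)$.

For $\mathfrak{spin}_{11}$, the weights of $v$ and $w$ differ in five coordinates, so $v\notin\mathfrak{gg}w$. Proposition 4 gives $R$ of degree 2 with $R(v,w)=e$. Its restriction is not $\mathfrak{sl}_2$-invariant. But $\mathfrak k=\mathbb C\oplus\mathfrak{spin}_7$, so this contradicts Lemmas 6 and 7.

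The representations in items 1 and 2 are orthogonal and have $r\ge4$. By Lemma 5(c) and (F2), it suffices to show that all $R\in K$ are traceless. By (F1), it suffices to show $\operatorname{tr}R(v,w)=0$. We may take $R$ of weight zero, so that $R(v,w)\in\mathfrak t$.

In item 2, $\mathfrak k\subset\mathbb C\oplus\mathfrak{sp}(U)$ and $\dim U\ge4$. Lemma 9(b), applied to the restriction of $R$, shows that the scalar part of $R(v,w)$ vanishes.

In item 1, $R(v,w)$ acts on the zero weight space by its scalar part. That space has dimension at least two. The image of $R(v,w)$ lies in $\mathfrak gv+\mathfrak gw$, whose zero weight space is $\mathbb CH$. So the scalar part vanishes. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

Let $\mathfrak h\subset\mathfrak{gl}(V)$ be the real holonomy algebra. By [AS], it is spanned by the values of elements of $K(\mathfrak h)$. Since the curvature is not parallel, $K^1(\mathfrak h)\ne0$. By irreducibility, $\mathfrak h=\mathfrak z\oplus\mathfrak h_s$ with $\mathfrak z$ central and $\mathfrak h_s$ semisimple.

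The spaces $K$ and $K^1$ commute with complexification. So if $V\otimes\mathbb C$ is irreducible, Theorem 1 gives (a).

Otherwise $V$ has an invariant complex structure. From now on we regard $V$ as complex. Schur's lemma gives $\mathfrak z\subset\mathbb C$, and we may assume $\dim V\ge2$. Put
$$\mathfrak s=\mathfrak h_s+i\mathfrak h_s,\qquad \mathfrak g=\mathfrak s\oplus\mathbb C,\qquad \mathfrak s_B=\mathfrak h_s\cap i\mathfrak h_s .$$
Write $\mathfrak h_s=\mathfrak a\oplus\mathfrak s_B$ as a sum of ideals. Then $\mathfrak a$ is a real form of $\mathfrak s_A=\mathfrak a\oplus i\mathfrak a$, and $\mathfrak s=\mathfrak s_A\oplus\mathfrak s_B$. Correspondingly $V=A\otimes B$, where a factor may have dimension one. Note that
$$\mathfrak h\cap i\mathfrak h\subset1\otimes\mathfrak{gl}(B).$$

Split $R\in K(\mathfrak h)$ into parts that are linear or antilinear in each argument, and split the Bianchi identity in the same way. The part of $R$ antilinear in both arguments vanishes, and we get
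$$R(x,y)=R^+(x,y)+F(x,y)-F(y,x).$$
Here $R^+\in K(\mathfrak g)$, and $F$ is linear in $x$ and antilinear in $y$, with $F(\cdot,y)\in\mathfrak g^{(1)}$. The map $2R^+(x,y)=R(x,y)-R(ix,iy)$ is complex bilinear and $\mathfrak h$-valued. So its values lie in $\mathfrak h\cap i\mathfrak h$.

**Case $\dim A=1$.** Here $\mathfrak h_s=\mathfrak s$. If $\mathfrak g^{(1)}=0$, every $R$ is complex bilinear. The second Bianchi identity then makes each $S\in K^1(\mathfrak h)$ complex trilinear. If instead $0\ne\phi\in\mathfrak g^{(1)}$, then $\xi\wedge\phi\in K(\mathfrak g)$ and $\xi\otimes(\xi\wedge\phi)\in K^1(\mathfrak g)$ for all $\xi\in V^*$. In both cases $K^1(\mathfrak g)\ne0$, so $\mathfrak s$ is in the table.

In classes II and III, elements of $\mathfrak g^{(1)}$ are traceless. This follows from Lemma 9(a), and from Lemma 9(b) applied to $\xi\wedge\phi$. Hence $\mathfrak z$ is spanned by the traces of the values of the tensors $R^+$. So $\mathfrak z$ is $0$ or $\mathbb C$, and the latter requires class II with $\dim V=4$. This gives (b).

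**Case $\dim A=2$.** If $\dim B=1$, then $\mathfrak a$ is $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{sl}(1,\mathbb H)$, which gives (d).

Suppose $\dim B\ge2$. Then $\mathfrak h\otimes\mathbb C$ acts on $V\otimes_{\mathbb R}\mathbb C=\mathbb C^2\otimes(B\oplus\bar B)$ inside $\mathfrak{sl}_2\oplus\mathfrak k$, where $\mathfrak k=\mathfrak{gl}(B)\oplus\mathfrak{gl}(\bar B)$. We check that $D_-(\mathfrak k)=0$. Let $\Gamma\in D_-(\mathfrak k)$ and $0\ne p\in B$. Taking $q\in B$ independent of $p$ shows that $\Gamma p$ kills $\bar B$. Taking $0\ne q\in\bar B$ shows that $\Gamma p$ kills $B$. So $\Gamma B=0$, and likewise $\Gamma\bar B=0$.

By Lemma 7, the $\mathfrak a$-component of the curvature of the connection is parallel. It is therefore $\mathfrak h$-invariant, and it is nonzero by [AS]. Since $R^+$ has no $\mathfrak s_A$-component, the $\mathfrak s_A$-component $F_A$ of $F$ is nonzero. Invariance gives
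$$F_A(Xx,y)+F_A(x,Xy)=0\qquad(X\in\mathfrak s_B).$$
Comparing $X$ with $iX$ gives $F_A(Xx,y)=0$. Since $\mathfrak s_BV=V$, this is a contradiction.

**Case $\dim A\ge3$.** A real curvature tensor with values in $1\otimes\mathfrak{gl}(B)$ is zero. To see this, apply the Bianchi identity to $a\otimes p$, $b\otimes q$, $c\otimes u$ with $a,b,c$ independent. In particular, $R^+=0$ for every $R\in K(\mathfrak h)$.

Take $0\ne S\in K^1(\mathfrak h)$ and write $S_z(x,y)=F_z(x,y)-F_z(y,x)$. Let $F'_z$ be the part of $F_z$ that is complex linear in $z$. The part of the second Bianchi identity that is linear in $x,z$ and antilinear in $y$ reads
$$F'_z(x,y)=F'_x(z,y).$$
So for fixed $y$, the map $(z,x)\mapsto F'_z(x,y)$ lies in $\mathfrak g^{(2)}$.

If $F'=0$, then $S_{iz}=-iS_z$. Each $S_z$ would then have values in $\mathfrak h\cap i\mathfrak h$ and so vanish. Thus $\mathfrak g^{(2)}\ne0$, and by Lemma 5(a), $\mathfrak h_s$ is a real form of $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$. There are three possibilities.

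- The forms $\mathfrak{sl}(n,\mathbb R)$ and $\mathfrak{sl}(n,\mathbb H)$ give (d). For the former, irreducibility requires $T\not\subset\mathbb R$.
- For $\mathfrak{su}(p,q)$, apply Lemma 9(a) to the Kähler form, in real dimension at least 6. It gives $\mathfrak z\subset i\mathbb R$, so $G$ is $SU(p,q)$ or $U(p,q)$.
- For a real form of $\mathfrak{sp}(V)$, $F$ is traceless by Lemma 9(a), so $\mathfrak z=0$. The split form is reducible on $V$ over $\mathbb R$, which leaves $Sp(p,q)$.

This proves Theorem 2. ∎

## 8. Proof of Theorem 3

This section is needed only to show that the additions to the tables are unavoidable.

Let $V=\mathbb C^N$ with $N\ge3$. Let $j$ be the antilinear map $z\mapsto\bar z$ or, for even $N$, $z\mapsto(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3,\dots)$. Write $j^2=\epsilon=\pm1$. The centralizer $L$ of $j$ in $SL(N,\mathbb C)$ is $SL(N,\mathbb R)$ or $SL(N/2,\mathbb H)$. Let $\mathfrak h=\mathfrak z\oplus\mathfrak l$ be the Lie algebra of $T\cdot L$.

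**A one-form.** Put $p(z)=z_1(jz)_2-z_2(jz)_1$. This is an irreducible quadric in $(z,\bar z)$, and $\bar p=\pm p$. Where $p\ne0$, define functions $u_1,u_2$ by requiring that $\nu(x)=x_3-u_1x_1-u_2x_2$ vanish at $x=z$ and $x=jz$. They are invariant under complex scaling of $z$. Differentiating the two defining equations gives
$$p\,(du_1\wedge du_2)(x,y)=\nu(x)\nu(jy)-\nu(y)\nu(jx).$$

For a symmetric complex bilinear form $\sigma$, put $F_\sigma(x,y)=\sigma(x,jy)-\sigma(y,jx)$. Then $\overline{F_\sigma}=F_{\sigma^\dagger}$, where $\sigma^\dagger(x,y)=-\epsilon\,\overline{\sigma(jx,jy)}$. Let $\alpha$ be the real or imaginary part of $u_1\,du_2$, chosen so that $d\alpha\ne0$. At each point $z$ we then have
$$\alpha(\mathbb Cz)=0,\qquad d\alpha=F_\sigma,\qquad \sigma=\sigma^\dagger,\qquad \sigma(z,\cdot)=\sigma(jz,\cdot)=0 .$$
Every translate of $\alpha$ by an element of $L$ has the same properties.

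**The connection.** Choose finitely many $g_k\in L$ and $c_k\in\mathfrak z$. Let $\alpha_k,\sigma_k$ be the translates of $\alpha,\sigma$ by $g_k$, and put
$$\beta_k(x)y=\sigma_k(x,y)\,j(c_kz)-\sigma_k(jx,y)\,c_kz .$$
The operator $\beta_k(x)$ is traceless and kills $z$. It commutes with $j$ because $\sigma_k=\sigma_k^\dagger$. Also $\beta_k\wedge dz=c_k\,d\alpha_k\,z$. Define
$$a=\sum c_k\alpha_k,\qquad \omega=dz-az,\qquad \vartheta_k=\beta_k-c_k\alpha_k,\qquad \vartheta=\sum\vartheta_k .$$
The form $\omega$ is a coframe, since $x\mapsto a(x)z$ has square zero. We have
$$d\omega=a\wedge\omega-da\,z=-\vartheta\wedge\omega .$$
So $\vartheta$ is a torsion-free connection with values in $\mathfrak h$. Replacing each $c_k$ by $tc_k$, with $t$ real, gives curvature $t\,d\vartheta+t^2\vartheta\wedge\vartheta$.

**Its holonomy.** Letting $t\to0$ shows that each $d\vartheta_k$ satisfies the first Bianchi identity. If $c_k\ne0$, its scalar part $-c_k\,d\alpha_k$ is nonzero. Its $\mathfrak l$-part is then nonzero too, since a scalar-valued curvature tensor vanishes for $N\ge3$.

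Changing $g_k$ conjugates the span of the values of $d\vartheta_k$. As $\mathfrak l$ is simple, we can choose finitely many $(g_k,c_k)$ so that these spans add up to $\mathfrak h$. After a small perturbation, the quadrics $p\circ g_k^{-1}$ are pairwise nonproportional.

The coefficients of $d\vartheta_k$ are rational in $(z,\bar z)$ and homogeneous of degree $-2$, with poles only on the $k$-th quadric. Suppose a linear form $\ell$ on $\mathfrak h$ satisfies $\sum\ell(d\vartheta_k)=0$. Then no summand has a pole, so every summand vanishes by homogeneity, and $\ell=0$. Hence the values of $d\vartheta$ on any ball in its domain span $\mathfrak h$.

As $t\to0$, parallel transport along finitely many fixed paths tends to the identity. By [AS], the holonomy algebra on the ball is $\mathfrak h$ for small $t\ne0$.

Finally, the complexification $SL(N,\mathbb C)$ of $L$ acts on $V\otimes_{\mathbb R}\mathbb C$ as two copies of $\mathbb C^N$. A primitive $N$-th root of unity $\zeta$ in its centre acts on curvature tensors by $\zeta^{-2}\ne1$. So no nonzero curvature tensor is $\mathfrak h$-invariant, and the connection is not locally symmetric. ∎
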